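\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}

\newcommand{\B}{\mathbb B}
\newcommand{\D}{\mathbb D}
\newcommand{\F}{\mathbb F}
\newcommand{\E}{\mathbb E}
\newcommand{\cP}{\mathcal P}
\newcommand{\eps}{\varepsilon}
\newcommand{\one}{\mathbf 1}
\DeclareMathOperator{\fat}{fat}
\DeclareMathOperator{\lh}{lh}
\DeclareMathOperator{\sgn}{sgn}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newcounter{problem}
\newenvironment{definition}{\par\medskip\noindent{\bf Definition.}}{\par\medskip}
\newenvironment{remark}{\par\medskip\noindent{\it Remark.}}{\par\medskip}
\newenvironment{problem}{\par\medskip\refstepcounter{problem}\noindent
  {\it Problem \theproblem.}}{\par\medskip}
\newenvironment{pf}{\par\noindent{\sc Proof:}}{\hfill$\Box$\par\medskip}

\begin{document}

\title{Local height and sequential covering numbers}
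\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Sequential covering numbers measure the size of a family of
Walsh--Paley martingales. Rakhlin, Sridharan and Tewari estimated them
in terms of the sequential fat--shattering dimension and the depth of
the underlying tree. Whether the depth can be eliminated has remained
open; a positive answer was known only for fractional covers.

We eliminate the depth. For a class of Littlestone dimension $d$, there
are $\eps$--covers of size $(C/\eps)^d\log(e/\eps)$ at every depth, and
the exponent $d$ is optimal. We also show that, on every single tree,
ordinary and fractional covers have equivalent entropies. This answers a
question of Block, Dagan and Rakhlin, up to constants.

The main step replaces the full tree by an index set of bounded local
height.
\end{abstract}


\section{Introduction}\label{sec:intro}

Write $\D_n$ for the set of all sequences of signs of length less than
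$n$. Every $\xi\in\{-1,1\}^n$ determines a {\em branch\/} $\B(\xi)$,
which consists of the nodes $v_k=(\xi_1,\dots,\xi_{k-1})$,
$k=1,\dots,n$. A map defined on $\D_n$ is called a {\em tree\/} of
depth $n$. Real trees $x$ are the coefficient families of the
Walsh--Paley martingales $\sum_k\xi_kx(v_k)$. For $1\le p<\infty$, their
distance along $\xi$ is
$$
  \varrho_p^\xi(x,y):=\bigg(\frac1n\sum_{v\in\B(\xi)}
  |x(v)-y(v)|^p\bigg)^{1/p},
$$
with the usual modification for $p=\infty$.

Let $V$ be a set of real trees. Its {\em sequential covering number\/}
$N_p(V,\delta)$ is the least cardinality of a set $Y$ of trees such that
for every $x\in V$ and every $\xi$ there is $y\in Y$ with
$\varrho_p^\xi(x,y)\le\delta$. The tree $y$ may depend on $\xi$. The
main case is
$$
  V=F\circ z:=\{f\circ z: f\in F\},
$$
where $F$ is a nonempty class of functions $Z\to[0,1]$ and $z$ is a
$Z$--valued tree. These numbers were introduced in \cite{RST}. They
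govern uniform laws of large numbers for martingales, as well as regret
in online learning.

The class $F$ is said to {\em $\delta$--shatter\/} a tree $z$ of depth
$d$ if there is a real tree $s$ such that for every $\xi$ some $f\in F$
satisfies
$$
  \xi_k\big(f(z(v_k))-s(v_k)\big)\ge\delta/2\quad\text{for }k=1,\dots,d.
$$
The largest such $d$ is denoted by $\fat_\delta(F)$. For a
$\{0,1\}$--valued class and $0<\delta\le1$, it is the {\em Littlestone
dimension\/} \cite{Lit}.

If the trees are constant on each level, we recover the classical
covering numbers. For $p<\infty$ these admit bounds that do not involve
$n$; see Dudley \cite{Dud}, Haussler \cite{Hau}, and Mendelson and
Vershynin \cite{MV}. For general trees the known estimate is weaker.

\begin{theorem}[Rakhlin, Sridharan, Tewari \cite{RST}]\label{th:RST}
  For $0<\delta\le1$ and every tree $z$ of depth $n$,
  $$
    N_2(F\circ z,\delta)\le N_\infty(F\circ z,\delta)\le
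    (2en/\delta)^{\fat_\delta(F)}.
  $$
\end{theorem}

The problem of bounding $N_2$ independently of $n$ goes back to
\cite{RST}. The classical proofs pass from coverings to packings, and
this step is not available for trees.

Alon et al.\ \cite{Alon} circumvented the difficulty by relaxing the
notion of a cover. The {\em fractional covering number\/}
$N_p'(V,\delta)$ is the infimum of all $\gamma$ for which some
probability measure $\mu$ on the real trees satisfies
\begin{equation}\label{eq:frac}
  \mu\{y:\varrho_p^\xi(x,y)\le\delta\}\ge1/\gamma
  \quad\text{for all $x\in V$ and all $\xi$.}
\end{equation}
Clearly $N_p'\le N_p$. They obtained a bound without $n$ for
$\{0,1\}$--valued classes, which was then extended to real classes.

\begin{theorem}[Block, Dagan, Rakhlin \cite{BDR}]\label{th:BDR}
  There are constants $c,C>0$ such that, for $0<\delta\le1$ and every
  tree $z$,
  $$
    N_2'(F\circ z,\delta)\le(C/\delta)^{3\fat_{c\delta}(F)}
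    \quad\text{and}\quad
    \log N_2'(F\circ z,\delta)\le C\sum_{l=1}^\infty
    l\,\fat_{c2^l\delta}(F).
  $$
\end{theorem}

Our first result settles the problem for ordinary covers. Throughout,
$C$ denotes a universal constant.

\begin{theorem}\label{th:A}
  Let $1\le p<\infty$, $0<\delta\le1$ and $d=\fat_\delta(F)<\infty$.
  Then every tree $z$, of whatever depth, satisfies
  $$
    N_p(F\circ z,5\delta)\le
    \Big(\frac C{\delta^{p+1}}\Big)^d\log\frac e{\delta^{p+1}}.
  $$
  If $F$ is $\{0,1\}$--valued and of Littlestone dimension $d$, then
  $$
    N_1(F\circ z,\eps)\le\Big(\frac C\eps\Big)^d\log\frac e\eps
    \quad\text{for $0<\eps\le1$.}
  $$
\end{theorem}

In the classical case one has $N_2(V,2\delta)\le N_2'(V,\delta)$, so
fractional covers offer no gain. It is asked in \cite{BDR} whether a
result of this kind holds for trees. We show that it does, at the price
of a larger constant and a slightly larger exponent.

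\begin{theorem}\label{th:B}
  For $1\le p<\infty$ and $\eta>0$ there is a constant $c=c(p,\eta)$
  such that every nonempty set $V$ of $[0,1]$--valued trees of any
  fixed depth satisfies
  $$
    N_p(V,c\delta)\le c\,N_p'(V,\delta)^{1+\eta}
    \quad\text{for all $\delta>0$.}
  $$
\end{theorem}

The proof of Theorem \ref{th:A} uses a notion of Wenzel
\cite{Wen}. He measures a subset of the dyadic tree by its local height,
the largest number of its nodes on one branch. He then shows that a set
of local height $h$, however deep it lies, has a Haar type ideal norm no
larger than that of the full tree of depth $h$. We do not need that
theorem itself, but local height replaces depth here too,
both in counting trees and in estimating martingales. We also take a
step in the opposite direction: every tree contains a set of bounded
local height that represents all its branches simultaneously.

The paper is arranged as follows. Section \ref{sec:def} fixes the
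terminology. Section \ref{sec:comb} contains a lemma that turns random
rules into finitely many trees. The passage to bounded local height is
carried out in Section \ref{sec:comp}. Theorems \ref{th:A} and
\ref{th:B} are proved in Sections \ref{sec:A} and \ref{sec:B}; the
second proof uses only Section \ref{sec:comb}. Examples and open
questions are collected in Section \ref{sec:final}.


\section{Definitions}\label{sec:def}

Subsets of $\D_n$ will be called {\em index sets}.

\begin{definition}
  Following \cite{Wen}, the {\em local height\/} of an index set $\F$ is
  $$
    \lh(\F):=\max_\xi|\F\cap\B(\xi)|.
  $$
\end{definition}

We shall label the nodes of a branch at random, while the branch itself
is allowed to react to the labels. Let $A$ be a finite set of {\em
letters}, and let a probability $q_v$ on $A$ be given for each node $v$.

\begin{definition}
  An {\em opponent\/} is a sequence of maps $A^k\to\{-1,1\}$,
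  $k=1,\dots,n$. A {\em play\/} against this opponent is the random pair
  $(\xi,a)\in\{-1,1\}^n\times A^n$ obtained as follows. At the node
  $v_k$, the letter $a_k$ is drawn according to $q_{v_k}$. Then $\xi_k$
  is the value of the $k$--th map at $(a_1,\dots,a_k)$.
\end{definition}

In particular, $v_k$ is a function of $a_1,\dots,a_{k-1}$. For an
$A$--valued tree $\alpha$, we write
$\alpha[\xi]:=(\alpha(v_1),\dots,\alpha(v_n))$ for its labels along
$\B(\xi)$.


\section{A combinatorial lemma}\label{sec:comb}

A union bound over the $2^n$ branches would bring the depth back into
our estimates. The following lemma avoids this. It combines the
potential method of Erd\H os and Selfridge \cite{ES} with the principle
that randomness gives no advantage against a fully adaptive opponent
\cite{BBKTW}.

\begin{lemma}\label{lem:comb}
  Let $(I,\mu)$ be a probability space. For $i\in I$, let
  $\varphi_i:\{-1,1\}^n\times A^n\to[0,\infty)$ depend boundedly and
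  measurably on $i$. Assume that
  $$
    \E\,\varphi_i(\xi,a)\le\vartheta
    \quad\text{for every $i$ and every opponent.}
  $$
  Then for every $N$ there are $A$--valued trees
  $\alpha_1,\dots,\alpha_N$ such that
  $$
    \int_I\prod_{l=1}^N\varphi_i(\xi,\alpha_l[\xi])\,d\mu(i)
    \le\vartheta^N\quad\text{for all $\xi$.}
  $$
\end{lemma}
\begin{pf}
  For a sequence $v$ of $k$ signs and $b\in A^k$, we define
  $\psi_i(v,b)$ by downward induction on $k$. If $k=n$, let
  $\psi_i:=\varphi_i$. If $k<n$, let
  $$
    \bar\psi_i(v,ba):=\max_\pm\psi_i(v\pm,ba)
    \quad\text{and}\quad
    \psi_i(v,b):=\sum_{a\in A}q_v(a)\,\bar\psi_i(v,ba),
  $$
  where $v\pm$ are the two successors of $v$. Applying the assumption to
  an opponent who always takes a maximizing sign, we get
  $\psi_i(\emptyset,\emptyset)\le\vartheta$.

  The trees are now built from the root. Suppose that they have the
  labels $b_1,\dots,b_N\in A^k$ on the predecessors of $v$, and that
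  \begin{equation}\label{eq:pot}
    \int_I\prod_{l=1}^N\psi_i(v,b_l)\,d\mu(i)\le\vartheta^N.
  \end{equation}
  If $a_1,\dots,a_N$ are independent with law $q_v$, then the
  expectation of
  $$
    \int_I\prod_{l=1}^N\bar\psi_i(v,b_la_l)\,d\mu(i)
  $$
  equals the left side of \eqref{eq:pot}. Fix letters for which this
  integral is at most $\vartheta^N$, and put $\alpha_l(v):=a_l$. Since
  $0\le\psi_i(v\pm,\cdot)\le\bar\psi_i(v,\cdot)$, inequality
  \eqref{eq:pot} passes to both successors of $v$. For $k=n$ it is the
  assertion.
\end{pf}


\section{Comparison of index sets}\label{sec:comp}

In this section and the next we fix $F$ and $0<\delta\le1$, and assume
that $d:=\fat_\delta(F)$ is finite. We abbreviate
$\dim G:=\fat_\delta(G)$ for nonempty $G\subseteq F$, and let
$\dim\emptyset:=-1$. Consider the grid
$$
  \Gamma:=\{0,\delta,2\delta,\dots,\lceil1/\delta\rceil\delta\},
  \qquad K:=|\Gamma|,\qquad 2\le K\le3/\delta.
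$$
For $u\in Z$ and $c\in\Gamma$, put
$G(u,c):=\{f\in G:|f(u)-c|\le\delta\}$.

The next two lemmas adapt the prediction rule of Littlestone \cite{Lit},
as used in \cite{BPS} and \cite{RST}.

\begin{lemma}\label{lem:forecast}
  For every nonempty $G\subseteq F$ and every $u\in Z$ there is a {\em
  forecast\/} $g(G,u)\in\Gamma$ such that
  $$
    c\in\Gamma\ \text{ and }\ |c-g(G,u)|\ge2\delta
    \quad\text{imply}\quad\dim G(u,c)<\dim G.
  $$
\end{lemma}
\begin{pf}
  Suppose that $G(u,c)$ and $G(u,c')$ both have dimension $\dim G$, and
  that $c'\ge c+3\delta$. Put $u$ at the root, with $s$--value
  $(c+c')/2$, and attach trees of depth $\dim G$ shattered by these two
  classes. Then $G$ shatters a tree of depth $\dim G+1$, which is
  impossible. Hence the points $c$ with $\dim G(u,c)=\dim G$ lie in an
  interval of length $2\delta$, and some point of $\Gamma$ is within
  $\delta$ of all of them.
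\end{pf}

We also let $g(\emptyset,u):=0$.

\begin{definition}
  A {\em program\/} is a map $P$ from a set of at most $d$ positive
  integers into $\Gamma$. We denote by $\cP_h$ the set of programs whose
  domain lies in $\{1,\dots,h\}$.

  A program is run on points $z_1,\dots,z_n\in Z$ and a set
  $U\subseteq\{1,\dots,n\}$ of positions, starting with $G:=F$. If $k$
  is the $r$--th element of $U$ and $r$ is in the domain of $P$, then
  the $k$--th output is $P(r)$, and $G$ is replaced by $G(z_k,P(r))$.
  This is called a {\em correction}. Otherwise the $k$--th output is
  $g(G,z_k)$, and $G$ is kept.
\end{definition}

The $k$--th output depends only on $z_1,\dots,z_k$ and
$U\cap\{1,\dots,k\}$. Given a tree $z$ and an index set $\F$, we may
therefore run $P$ along every branch, with $U=\{k:v_k\in\F\}$, and
obtain a tree $y_P$. For every integer $L\ge1$,
\begin{equation}\label{eq:count}
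  |\cP_h|=\sum_{r\le d}\binom hrK^r
  \le(KL)^d\sum_{r}\binom hrL^{-r}\le(KL)^de^{h/L}.
\end{equation}

\begin{lemma}\label{lem:program}
  Let $z_1,\dots,z_n\in Z$ and $|U|\le h$. For every $f\in F$ there is
  $P\in\cP_h$ whose $k$--th output is within $\delta$ of $f(z_k)$ for
  all $k\in U$.
\end{lemma}
\begin{pf}
  Make a correction whenever $k\in U$ and $|f(z_k)-g(G,z_k)|>\delta$. As
  its value $c$, take the first point of $\Gamma$ at or beyond $f(z_k)$,
  as seen from the forecast. Then $|f(z_k)-c|\le\delta$, so $f$ stays in
  $G$. Also $|c-g(G,z_k)|\ge2\delta$, so $\dim G$ drops. This can happen
  at most $d$ times.
\end{pf}

Thus on an index set of local height $h$, the class $F\circ z$ is
approximated by $|\cP_h|$ trees, just as on the full tree of depth $h$.
We now find an index set on which approximation implies approximation
almost everywhere on each branch. For random samples from an adaptive
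stream and $\{0,1\}$--valued classes, the double sampling argument below
was used in \cite{Alon}.

\begin{proposition}\label{prop:extract}
  Let $d\ge1$ and $0<\eps\le1$. Put
  $$
    L:=\lceil(10K/\eps)^3\rceil\quad\text{and}\quad m:=\min(n,dL).
  $$
  For every tree $z$ of depth $n$ there is an index set $\F$ with
  $\lh(\F)\le2m$ such that, for all $f\in F$, $Q\in\cP_{2m}$ and $\xi$,
  \begin{multline*}
    \frac1n\big|\{v\in\B(\xi):|f(z(v))-y_Q(v)|>4\delta\}\big|\\
    \le\frac1m\big|\{v\in\F\cap\B(\xi):|f(z(v))-y_Q(v)|>2\delta\}\big|
    +\eps.
  \end{multline*}
\end{proposition}
\begin{pf}
  If $m=n$, take $\F=\D_n$. So let $m=dL<n$ and $q:=m/n$. We use letters
  $\sigma_k\in\{0,1\}$, where $1$ has probability $q$ at every node. For
  a pair $(\xi,\sigma)$, write $z_k:=z(v_k)$, and let $y_{Q,k}$ be the
  outputs of $Q$ for the positions $\{k:\sigma_k=1\}$. Let
  $D(\xi,\sigma)$ be the positive part of the maximum, over $f\in F$ and
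  $Q\in\cP_{2m}$, of
  \begin{equation}\label{eq:dev}
    \sum_{k=1}^n\Big(q\,\one\{|f(z_k)-y_{Q,k}|>4\delta\}
    -\sigma_k\one\{|f(z_k)-y_{Q,k}|>2\delta\}\Big).
  \end{equation}
  It is enough to show that
  \begin{equation}\label{eq:ED}
    \E D\le\eps m/2\quad\text{against every opponent.}
  \end{equation}
  Indeed, the function
  $$
    \varphi:=\frac D{\eps m}+\frac1{2m}\sum_{k=1}^n\sigma_k
  $$
  then has expectation at most $1$. Lemma \ref{lem:comb}, with $N=1$ and
  $I$ a single point, gives a $\{0,1\}$--valued tree for which
  $\varphi\le1$ on all branches. Its support is the required set $\F$.

  Fix an opponent. Let $y^-_{Q,k}$ be the forecast $g(G,z_k)$ made
  before a possible correction at step $k$. Like $z_k$, it is a function
  of $\sigma_1,\dots,\sigma_{k-1}$. It differs from $y_{Q,k}$ for at
  most $d$ values of $k$, and for these the summand in \eqref{eq:dev}
  lies in $[-1,0]$ with either choice. Replacing $y$ by $y^-$ therefore
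  changes \eqref{eq:dev} by at most $d$.

  Let $\sigma'$ be an independent copy of $\sigma$. By Jensen's
  inequality, $\E D-d$ is at most the expected positive part of the
  maximum of
  \begin{equation}\label{eq:ghost}
    \sum_{k=1}^n\Big(\sigma_k'\one\{|f(z_k)-y^-_{Q,k}|>4\delta\}
    -\sigma_k\one\{|f(z_k)-y^-_{Q,k}|>2\delta\}\Big).
  \end{equation}
  We condition on the sequence $(\sigma_k+\sigma_k')$. This fixes
  $$
    U:=\{k:\sigma_k+\sigma_k'>0\}\quad\text{and}\quad H:=|U|.
  $$
  For $P\in\cP_H$, let $w_{P,k}$ be the outputs of $P$ for the positions
  $U$. Given $f$, Lemma \ref{lem:program} provides $P$ with
  $|f(z_k)-w_{P,k}|\le\delta$ on $U$. For this $P$, the sum
  \eqref{eq:ghost} is at most
  $$
    M_{P,Q}:=\sum_{k\in U}(\sigma_k'-\sigma_k)\,
    \one\{|w_{P,k}-y^-_{Q,k}|>3\delta\}.
  $$

  Under the conditioning, each difference $\sigma_k'-\sigma_k$ is either
  zero or a symmetric sign, these signs are independent, and the $k$--th
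  indicator depends only on the earlier ones. So $M_{P,Q}$ is a
  Walsh--Paley martingale with at most $H$ steps, each bounded by $1$.
  Hence the conditional expectation of $e^{\beta M_{P,Q}}$ is at most
  $e^{\beta^2H/2}$ for $\beta>0$. It follows that the conditional
  expectation of $\max_{P,Q}(M_{P,Q})_+$ is at most
  $$
    \frac1\beta\log\big(2|\cP_H||\cP_{2m}|\big)+\frac{\beta H}2
    \le\frac{2d\log(KL)+3d+H/L}\beta+\frac{\beta H}2,
  $$
  where we used \eqref{eq:count}. Taking $\beta=\eps/4$ and noting that
  $\E H\le2m=2dL$, we obtain
  $$
    \E D\le d\Big(1+\frac4\eps\big(2\log(KL)+5\big)\Big)+\frac{\eps m}4.
  $$
  Finally, let $t:=10K/\eps\ge20$. Then $KL\le t^4$, and the factor of
  $d$ is at most
  $$
    (21+32\log t)/\eps\le6t/\eps\le\eps t^3/4\le\eps L/4.
  $$
  This proves \eqref{eq:ED}.
\end{pf}

\begin{remark}
  Together with Lemma \ref{lem:program}, the proposition already removes
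  the depth from Theorem \ref{th:RST}. The trees $y_Q$ with
  $Q\in\cP_{2m}$ approximate $F\circ z$ within $4\delta$ outside $\eps
  n$ nodes of each branch, and there are at most $(e^2KL)^d$ of them.
\end{remark}


\section{Covering numbers and shattering dimension}\label{sec:A}

To reach the right exponent, we do not use all programs but select a few
by means of Lemma \ref{lem:comb}. Corrections at random times were used
to construct fractional covers in \cite{Alon} and \cite{BDR}.

\begin{theorem}\label{th:kyfan}
  Let $0<\eps\le1$. For every tree $z$ of depth $n$ there is a set $Y$
  of trees with
  $$
    |Y|\le\Big(\frac C{\eps\delta}\Big)^d\log\frac e{\eps\delta}
  $$
  and the following property. For every $f\in F$ and every $\xi$, some
  $y\in Y$ satisfies $|f(z(v))-y(v)|\le4\delta$ at all but $2\eps n$
  nodes $v\in\B(\xi)$.
\end{theorem}
\begin{pf}
  If $d=0$, the empty program suffices by Lemma \ref{lem:program}. Let
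  $d\ge1$, and take $L$, $m$ and $\F$ from Proposition
  \ref{prop:extract}.

  We use the letters $A:=\Gamma\cup\{*\}$. A letter $c\in\Gamma$ calls
  for a correction with value $c$, and $*$ calls for the forecast. In
  this way every $A$--valued tree produces a real tree. Put
  $$
    \lambda:=\min\Big(\frac12,\frac d{4m}\Big).
  $$
  At the nodes of $\F$, let $*$ have probability $1-\lambda$ and each
  $c\in\Gamma$ probability $\lambda/K$. At all other nodes the letter is
  $*$. If a sequence of letters along a branch calls for at most $d$
  corrections, all in $\F$, then it {\em describes\/} a program
  $Q\in\cP_{2m}$, and its outputs on this branch are those of $y_Q$.

  For $P\in\cP_{2m}$, call $(\xi,a)$ a {\em success\/} if one of the
  following holds.
  \begin{itemize}
  \item[(i)] No $f\in F$ satisfies $|f(z(v))-y_P(v)|\le\delta$ for all
    $v\in\F\cap\B(\xi)$.
  \item[(ii)] The sequence $a$ describes a program $Q$, and
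    $|y_Q(v)-y_P(v)|\le\delta$ at all but $\eps m$ nodes
    $v\in\F\cap\B(\xi)$.
  \end{itemize}
  We claim that, against every opponent, a success has probability at
  least
  $$
    \pi:=\Big(\frac\eps{8K}\Big)^d.
  $$

  Fix $P$ and an opponent. During a play, call $v\in\F$ {\em bad\/} if
  the current forecast differs from $y_P(v)$ by at least $2\delta$. At
  the other nodes of $\F$ the difference is at most $\delta$, since both
  numbers lie in $\Gamma$. Let $\tau:=\lfloor\eps m/d\rfloor+1$. With
  each $t\in\{1,\dots,\tau\}^d$ we associate one outcome of the play.
  For $s\le d$, its $s$--th correction is made at the $t_s$--th bad node
  $v$ after the preceding correction (or after the start), if there is
  such a node, and has the value $y_P(v)$. All other letters are $*$.

  This outcome is a success. Indeed, suppose that (i) fails, as
  witnessed by $f$. Then $f$ stays in $G$ throughout. By Lemma
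  \ref{lem:forecast}, each correction lowers $\dim G$, and no bad node
  can occur once $\dim G=0$. Hence at most $d(\tau-1)\le\eps m$ bad
  nodes are left uncorrected, which gives (ii).

  Let $r(t)$ be the number of corrections in the outcome associated with
  $t$. This outcome determines $t_1,\dots,t_{r(t)}$, so it arises from
  at most $\tau^{d-r(t)}$ vectors. Since $\lh(\F)\le2m$, its probability
  is at least $(\lambda/K)^{r(t)}(1-\lambda)^{2m}$. The probability of a
  success is therefore at least
  $$
    (1-\lambda)^{2m}\,\tau^{-d}\sum_t
    \Big(\frac{\lambda\tau}K\Big)^{r(t)}
    \ge(1-\lambda)^{2m}\min\Big(1,\frac{\lambda\tau}K\Big)^d.
  $$
  Now $(1-\lambda)^{2m}\ge4^{-2m\lambda}\ge2^{-d}$ and
  $\lambda\tau\ge\eps/4$, so the claim follows.

  Apply Lemma \ref{lem:comb} with the uniform measure on $I=\cP_{2m}$,
  with $\varphi_P$ the indicator of failure, and with
  $$
    N:=\lfloor\pi^{-1}\log|I|\rfloor+1.
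  $$
  Since $(1-\pi)^N<1/|I|$, for every $\xi$ and every $P$ one of the
  pairs $(\xi,\alpha_l[\xi])$ is a success for $P$. Let $Y$ consist of
  the real trees produced by $\alpha_1,\dots,\alpha_N$. By
  \eqref{eq:count},
  $$
    |Y|\le(8K/\eps)^d\,d\log(e^2KL)+1,
  $$
  which is a bound of the required form.

  Given $f$ and $\xi$, choose $P$ by Lemma \ref{lem:program}, so that
  (i) fails. Then (ii) holds for some $\alpha_l$. The corresponding tree
  agrees on $\B(\xi)$ with some $y_Q$ that is within $2\delta$ of
  $f\circ z$ at all but $\eps m$ nodes of $\F\cap\B(\xi)$. Proposition
  \ref{prop:extract} completes the proof.
\end{pf}

Theorem \ref{th:A} is now immediate. For its first part, take
$2\eps=\delta^p$ and truncate the trees of $Y$ to $[0,1]$. The distance
along $\xi$ is then at most
$$
  \big((4\delta)^p+\delta^p\big)^{1/p}\le5\delta.
$$
For the second part, use $\delta=1/10$ and $\eps/2$, and round the trees
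to $\{0,1\}$.


\section{Fractional and ordinary covers}\label{sec:B}

It is not enough to draw trees from a fractional cover and follow them,
because an opponent could identify the chosen trees and lead them
astray. Instead we follow a weighted mean, and change the weights slowly
at random. This is a discrete form of Eldan's stochastic localization
\cite{Eld}.

\begin{proposition}\label{prop:gap}
  Let $1\le p<\infty$ and $0<\eta\le1$. There is $c=c(p,\eta)$ such that
  \eqref{eq:frac}, for a nonempty set $V$ of $[0,1]$--valued trees and
  $\delta>0$, implies
  $$
    N_p(V,c\delta)\le\big\lceil2(2\gamma)^{1+17\eta}
    \log(2\gamma)\big\rceil.
  $$
\end{proposition}
\begin{pf}
  By truncation we may assume that $\mu$ lives on the set $I$ of
  $[0,1]$--valued trees. Put $\kappa(t):=\sgn(t)|t|^{p/2}$. By
  homogeneity and continuity, there is $B=B(p,\eta)\ge1$ with
  \begin{equation}\label{eq:mazur}
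    |\kappa(t)-\kappa(t')|^2\le\frac{\eta^2}8|t|^p+B|t-t'|^p
    \quad\text{for all real $t,t'$.}
  \end{equation}
  Let $R$ be a large integer and $T:=nR$. Define $\theta>0$ by
  \begin{equation}\label{eq:theta}
    B\,\theta^2\,T(2\delta)^p=\eta^2\log(2\gamma).
  \end{equation}
  Then $\theta\to0$ and $T\theta^3\to0$ as $R\to\infty$.

  The letters are the elements of $\{-1,1\}^R$, with the uniform law. So
  a play consists of $T$ steps with independent signs
  $a_1,\dots,a_T$, and $R$ consecutive steps belong to each node. For
  $j\in I$, write $j_s$ for the value of $j$ at the node of step $s$.

  We define positive functions $W_s$ on $I$ with $\int W_s\,d\mu=1$,
  starting from $W_0=1$. By continuity and strict monotonicity, there is
  a unique $y_s\in[0,1]$ such that $r_s(j):=\kappa(j_s-y_s)$ satisfies
  $\int r_sW_{s-1}\,d\mu=0$. Let
  $$
    W_s:=W_{s-1}(1+\theta a_sr_s).
  $$
  The output $y(v)$ at a node is the mean of its $R$ numbers $y_s$. It
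  depends only on $v$ and the letters drawn up to $v$, so every tree of
  letters produces a real tree.

  Call $i\in I$ {\em heavy\/} along $\xi$ if
  $\mu\{j:\varrho_p^\xi(i,j)\le2\delta\}\ge1/\gamma$. Call $(\xi,a)$ a
  {\em success\/} for $i$ if either $i$ is not heavy along $\xi$ or
  $$
    \varrho_p^\xi(i,y)\le c_0\delta,
    \quad\text{where } c_0:=2(90B/\eta^2)^{1/p}.
  $$
  We claim that, against every opponent, a success has probability at
  least $1/(2\Lambda)$, where $\Lambda:=(2\gamma)^{1+17\eta}$.

  Fix $i$ and an opponent. The sets
  $$
    S_s:=\Big\{j\in I:\sum_{t\le s}|i_t-j_t|^p\le T(2\delta)^p\Big\}
  $$
  decrease from $S_0=I$. Let $\tau$ be the largest $s\le T$ with
  $\mu(S_s)\ge1/\gamma$. The event $\{\tau\ge s\}$ is determined by
  $a_1,\dots,a_{s-1}$, and $i$ is heavy exactly if $\tau=T$. Put
  $$
    W:=W_\tau,\qquad\ell:=\theta^2\sum_{s\le\tau}r_s(i)^2,\qquad
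    \Delta(j):=\theta^2\sum_{s\le\tau}\big(r_s(i)-r_s(j)\big)^2.
  $$
  Since $\E W(i)=1$, we can use $W(i)$ as the density of a new
  probability $\widetilde{\mathbb P}$.

  Let $\beta:=1/\eta$. For $|r|,|r'|\le1$ and a symmetric sign $a$,
  Taylor's formula gives
  \begin{align*}
    \E(1+\theta ar)^{1/2}&\le\exp(-\theta^2r^2/8),\\
    \E(1+\theta ar)^{1+\beta}(1+\theta ar')^{-\beta}
    &\le\exp\Big(\tfrac12\beta(1+\beta)\theta^2(r-r')^2
    +O_\beta(\theta^3)\Big).
  \end{align*}
  We apply these estimates conditionally at each step $s\le\tau$, and
  note that $\frac12\beta(1+\beta)\le\beta^2$. For $R$ large enough,
  independently of $i$, $j$ and the opponent, this yields
  $$
    \widetilde\E\,W(i)^{-1/2}e^{\ell/8}\le1
    \quad\text{and}\quad
    \widetilde\E\,\Big(\frac{W(i)}{W(j)}\Big)^\beta
    e^{-\beta^2\Delta(j)}\le2.
  $$
  By Fubini's theorem and Markov's inequality, there is an event
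  $\Omega_0$ with $\widetilde{\mathbb P}(\Omega_0)\ge1/2$ on which
  \begin{equation}\label{eq:event}
    \ell\le4\log W(i)+12
    \quad\text{and}\quad
    \int_I\Big(\frac{W(i)}{W(j)}\Big)^\beta
    e^{-\beta^2\Delta(j)}\,d\mu(j)\le8.
  \end{equation}

  For $j\in S_\tau$, we have
  $\Delta(j)\le\eta^2\big(\ell/8+\log(2\gamma)\big)$ by \eqref{eq:mazur}
  and \eqref{eq:theta}. Since $\int W\,d\mu=1$, the set of $j\in S_\tau$
  with $W(j)\le2\gamma$ has measure at least $1/(2\gamma)$. Restricting
  the integral in \eqref{eq:event} to this set, we get on $\Omega_0$
  $$
    \log W(i)\le\log(2\gamma)+\eta\log(16\gamma)
    +\eta\big(\ell/8+\log(2\gamma)\big).
  $$
  Inserting the first inequality of \eqref{eq:event} and using
  $\gamma\ge1$, we find
  $$
    (1-\eta/2)\log W(i)\le(1+8\eta)\log(2\gamma).
  $$
  Hence $W(i)\le\Lambda$ and $\ell\le90\log(2\gamma)$ on $\Omega_0$.

  The first of these bounds shows that $\Omega_0$ has original
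  probability at least $1/(2\Lambda)$. The second shows that $\Omega_0$
  consists of successes. Indeed, if $\tau=T$, then convexity and
  \eqref{eq:theta} give
  $$
    \varrho_p^\xi(i,y)^p\le\frac1T\sum_{s=1}^T|i_s-y_s|^p
    =\frac\ell{\theta^2T}\le(c_0\delta)^p.
  $$
  This proves the claim.

  Apply Lemma \ref{lem:comb} with $\varphi_i$ the indicator of failure
  and $N:=\lceil2\Lambda\log(2\gamma)\rceil$. We obtain $N$ real trees
  such that, for every $\xi$, the set of $i$ for which all of them fail
  has measure at most $1/(2\gamma)$. Now let $x\in V$. By
  \eqref{eq:frac}, the ball $\{i:\varrho_p^\xi(x,i)\le\delta\}$ has
  measure at least $1/\gamma$, and by the triangle inequality all its
  points are heavy. So one of these points is within $c_0\delta$ of one
  of the $N$ trees. The assertion follows with $c:=1+c_0$.
\end{pf}

Since $\eta$ is arbitrary, Theorem \ref{th:B} follows by taking
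$\gamma=2N_p'(V,\delta)$. In particular, the two notions of entropy are
equivalent.

\begin{corollary}\label{cor:entropy}
  For $1\le p<\infty$ there is $c=c(p)$ such that every nonempty set $V$
  of $[0,1]$--valued trees satisfies
  $$
    \log N_p'(V,c\delta)\le\log N_p(V,c\delta)\le c\log N_p'(V,\delta).
  $$
  Moreover, there are universal constants $c,C>0$ such that
  $$
    \log N_2(F\circ z,\delta)\le C\sum_{l=1}^\infty
    l\,\fat_{c2^l\delta}(F)\quad\text{for $0<\delta\le1$.}
  $$
\end{corollary}
\begin{pf}
  If $N_p'(V,\delta)\ge2$, use Theorem \ref{th:B} with $\eta=1$.
  Otherwise \eqref{eq:frac} holds with some $\gamma<2$, so any two of
  the balls in it meet. Then any single member of $V$ is a
  $2\delta$--cover. The last assertion follows from the first and
  Theorem \ref{th:BDR}.
\end{pf}


\section{Final remarks}\label{sec:final}

The exponent $d$ in the second part of Theorem \ref{th:A} cannot be
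lowered. Let $F$ consist of the indicators of all sets of at most $d$
positive integers; its Littlestone dimension is $d$. Let
$n:=\lceil1/\eps\rceil-1\ge d$ and $z(v_k):=k$. Distinct $d$--element
subsets of $\{1,\dots,n\}$ have distance at least $2/n>2\eps$. Hence
$$
  N_1(F\circ z,\eps)\ge\binom nd,
$$
which is of order $\eps^{-d}$ for fixed $d$.

A second example comes from the setting of \cite{Wen}. Let $T:X\to Y$ be
an operator of norm at most $1$ and of weak Haar type $p$, where
$1<p<2$. Then
$$
  \E\,\Big\|\sum_{k=1}^d\xi_kTz(v_k)\Big\|\le c\,d^{1/p}
$$
for all trees $z$ of depth $d$ in the unit ball $Z$ of $X$. Consider the
class $F$ of the functions $x\mapsto(1+\langle Tx,y'\rangle)/2$ on $Z$,
with $\|y'\|\le1$. If $F$ $\delta$--shatters $z$, then the left side
above is at least $d\delta$. Thus $\fat_\delta(F)\le(c/\delta)^{p'}$,
and Corollary \ref{cor:entropy} gives
$$
  \log N_2(F\circ z,\delta)\le c'\delta^{-p'}
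$$
for trees of every depth, with no logarithmic factor.

Two small gaps to the classical theory remain. The logarithm in Theorem
\ref{th:A} is absorbed by $C^d$ once $d\ge\log\log(e/\eps)$, but we
have not removed it for smaller $d$.

\begin{problem}
  Does $N_1(F\circ z,\eps)\le(C/\eps)^d$ hold for all classes of
  Littlestone dimension $d$, as in Haussler's theorem \cite{Hau}?
\end{problem}

Likewise, our proof of Theorem \ref{th:B} does not reach $\eta=0$.

\begin{problem}
  Is there a constant $c$ such that
  $N_2(V,c\delta)\le c\,N_2'(V,\delta)$ for every set $V$ of
  $[0,1]$--valued trees?
\end{problem}


\end{document}
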